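\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\name}{name}

\title{Resizable Retrieval Without Rebuilds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic retrieval data structure keeps a $v$-bit value for each key of a changing set $\K\subseteq[U]$, and has to answer correctly only on keys of $\K$. Kuszmaul, Putterman, Xu, Zhou, and Zhou recently achieved constant-time operations in $nv+O(n\log\log(U/n)+n\log^{(k)}n)+U^\eps$ bits, where $n$ is the current size of $\K$ and $k,\eps>0$ are any constants. We give a simpler proof of their theorem. A key is filed under a short distinguishing prefix of its hash, together with a few further bits. Each update changes $O(1)$ of these prefixes, so the structure grows and shrinks in place. It needs no rebuilds, no fusion trees, and no case analysis on $U/n$.
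\end{abstract}

\section{Introduction}

In the retrieval problem, each key of a set $\K\subseteq[U]$ has a $v$-bit value, which must be reported on request. Any answer is acceptable for a key outside $\K$. The keys themselves therefore need not be stored, and about $nv$ bits suffice for a static set of $n$ keys \cite{DP08,Por09}.

The dynamic problem also allows inserting a key $x\notin\K$ with its value, and deleting a key $x\in\K$. For sets that never exceed a known size $N$, Demaine, Meyer auf der Heide, Pagh, and P\u{a}tra\c{s}cu \cite{DMPP06} obtained constant-time operations in $Nv+O(N\log\log(U/N))$ bits. They asked whether $N$ can be replaced by the current size $n$. The obstacle is that a structure which has forgotten its keys cannot rehash them.

Growth was understood first. Pagh, Segev, and Wieder \cite{PSW13} and Liu, Yin, and Yu \cite{LYY20} built filters for sets of unknown size, and Bercea and Even \cite{BE22} built a retrieval structure whose space depends on the largest size reached so far. Shrinking raises a new difficulty. The stored hash prefixes, or fingerprints, must be shortened, and this can make two of them collide when neither key is known any more.

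Kuszmaul, Putterman, Xu, Zhou, and Zhou \cite{KPX26} settled the question. They keep most fingerprints at a standard length, which periodic rebuilds adjust, and move those that would collide into a ``midyard''. Fingerprints of nonstandard length are found using succinct rank/select, fusion trees of several word sizes, and perfect hashing, with cases depending on $U/n$. The rebuilds are deamortized by partitioning the structure, copying one part at a time, and buffering updates. Their theorem has since been used as a black box \cite{BHK26}, and we know of no other proof.

\paragraph{This paper: One rule for growing and shrinking.}
We prove the same theorem without these components.

\begin{theorem}[{\cite[Theorem 1.1]{KPX26}}]\label{thm:main}
Fix constants $k\ge1$ and $\eps>0$, and let $v=O(\log U)$. On a word RAM with $\Theta(\log U)$-bit words, there is a retrieval data structure for keys in $[U]$ and $v$-bit values with the following guarantees. At any moment when it holds $n$ keys, $1\le n\le U/2$, with high probability in $U$:
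\begin{enumerate}
\item it occupies $nv+O(n\log\log(U/n)+n\log^{(k)}n)+U^\eps$ bits;
\item an insertion, deletion, or query takes $O(k)=O(1)$ time.
\end{enumerate}
Its answers on stored keys are always correct.
\end{theorem}

The original statement assumes $n\ge\operatorname{polylog}U$ and asks only for high probability in $n$. Logarithms are base $2$, and the iterated logarithm $\log^{(k)}$ is taken to be at least $1$. ``With high probability'' (w.h.p.) means with failure probability $U^{-c}$ for any desired constant $c$. As usual, the operation sequence is independent of the random bits, and memory can be allocated and freed in constant time. A one-time setup takes $O(U^\eps)$ time.

The proof uses two substantial outside results, both of a kind also used in \cite{KPX26}: a succinct dictionary \cite{BFK22} and a highly independent hash function \cite{Sie04,Tho13}. We spend the $U^\eps$ term on lookup tables and padding as well as on hashing. Hence we do not recover the side remark of \cite{KPX26} that this term becomes polylogarithmic when randomness is free.

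Section~\ref{sec:trie} gives the construction and bounds its size. The idea is to abandon the standard length. A fingerprint is stored under its \emph{name}, the shortest prefix that is unique to it and has at least about $\log n$ bits. Whenever the name changes, we discard all but $O(\log\log(U/n))$ of the bits after it. Growth lengthens names and uses up these spare bits. Shrinking shortens names, but by definition it never makes two of them collide. The threshold ``about $\log n$'' moves by one trie node per update, so each update changes only $O(1)$ names.

Section~\ref{sec:time} makes the operations fast. The trie of names splits into pieces of $O(1)$ words, which we handle by table lookup. Everything else is kept in dictionaries. Appendix~\ref{sec:hash} supplies the hash function.

\paragraph{Relation to earlier techniques.}
Most of the ingredients are borrowed. Storing fingerprints and setting colliding keys aside goes back to \cite{DMPP06}. Spare bits that are consumed during growth come from \cite{PSW13} and also appear in \cite{BE22,KPX26}. From \cite{KPX26} we take the dependence of their number on $U/n$, the periodic attempt to move keys out of the backyard, and the observation that the $i$-th oldest key has never seen a set smaller than $i$.

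Distinguishing prefixes packed into $O(1)$ words per bucket are the adaptive prefixes of \cite{BFG18}, which \cite{LYY20} applied to growing filters. A similar packed trie routes queries in \cite{BFK22}. The moving threshold is linear hashing \cite{Lit80}. Short prefixes are replicated in \cite{FNPS79,PSW13}, and the replicas are deleted lazily in \cite{DBP24}. What appears to be new is to make the distinguishing prefix the address of a key's record, and to shorten a fingerprint only when this address changes.

\section{Naming Keys on a Trie}\label{sec:trie}

This section ignores running time. We enlarge the universe by a factor of at most $4$ so that $U=2^m$ and there is room for $m$ dummy keys, which are added during setup and never deleted. From now on $\K$ and $n$ include the dummies, so $m\le n\le U$. We assume that $m$ exceeds a large constant, and we write
\[
s=\lfloor\log n\rfloor,\qquad t=m+3-s,\qquad\text{so that}\quad \log(U/n)+3\le t<\log(U/n)+4 .
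\]
We fix an $m^2$-wise independent hash function $h:[U]\to\{0,1\}^m$. The length of the longest common prefix of two strings is denoted by $\lcp$.

\paragraph{The trie.}
The bit strings of length at most $m$ are the nodes of a binary trie. We number them in heap order: the root is node $1$, and the children of node $i$ are $2i$ and $2i+1$. A node is \defn{deep} if its number is at least $n$. Descendants of deep nodes are deep. Every deep node has length at least $s$, and all nodes of length $s+1$ or $m$ are deep.

\paragraph{Fingerprints and names.}
A key lives either in the \defn{backyard}, where it is stored in full, or in the \defn{frontyard}. Of a frontyard key $x$ we keep only a prefix of $h(x)$, its \defn{fingerprint}.

\begin{invariant}\label{inv:free}
No key's fingerprint is a prefix of another key's fingerprint.
\end{invariant}

The \defn{name} of a deep fingerprint $f$ is its shortest deep prefix that is not a prefix of any other fingerprint. A fingerprint that is not deep is its own name. If $d(f)$ is the length of the shortest deep prefix of $f$, or $\infty$ when there is none, then
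\begin{equation}\label{eq:name}
|\name(f)|=\min\Bigl\{|f|,\ \max\bigl\{d(f),\ 1+\max_{g\ne f}\lcp(f,g)\bigr\}\Bigr\},
\end{equation}
where $g$ ranges over the other fingerprints. The name of $f$ is never a prefix of another fingerprint, so the names are prefix-free. Names always refer to the current fingerprints and the current $n$, and thus change over time.

For $0\le j\le m$, let
\[
L(j)=j+\lceil2\log(m+3-j)\rceil .
\]
This function is nondecreasing, because $2\log(4/3)<1$. Fingerprints are shortened by a single rule.
\begin{quote}
\textbf{Trimming rule.} Whenever a fingerprint receives a new name $u$, including its first one, cut it down to at most $L(|u|)$ bits.
\end{quote}
The fingerprint differs from all others within its first $|u|$ bits, and these bits are kept. So trimming preserves Invariant~\ref{inv:free} and changes no name.

\paragraph{Storage structure.}
For each length $j$, a table $D_j$ maps each name of length $j$ to the rest of its fingerprint and the value of its key. The rest has at most $L(j)-j$ bits. We append a $1$ and pad with $0$s to store it in exactly $L(j)-j+1$ bits. One more table maps backyard keys to their values.

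\paragraph{Operations.}
We use one subroutine, $\textsc{Add}(x)$. If some fingerprint is a prefix of $h(x)$, then $x$ is \defn{blocked} and goes to the backyard. Otherwise $x$ enters the frontyard with fingerprint $h(x)$, which is then named and trimmed. Since no fingerprint is longer than $h(x)$, this preserves Invariant~\ref{inv:free}.
\begin{itemize}
\item To query $x$, look in the backyard. If $x$ is not there, return the value stored under the name that is a prefix of $h(x)$.
\item To insert $x$, increment $n$ and then call $\textsc{Add}(x)$.
\item To delete $x$, find its entry as in a query, remove the entry, and then decrement $n$.
\end{itemize}
The name of a frontyard key $x$ is a prefix of $h(x)$, and no other name is. Hence queries and deletions find the right entry, whatever $h$ may be.

Backyard keys become more expensive as $n$ falls, so we give them further chances to enter the frontyard. Time is divided into \defn{phases}. A phase that starts with $n_0$ keys lasts for $\lfloor n_0/2\rfloor$ updates.\footnote{The setup, in which we set $n=m$ and call \textsc{Add} on each dummy, counts as the first phase.} Each key that is in the backyard when a phase starts will, during that phase, be either deleted or \defn{retried}, meaning removed from the backyard and passed to \textsc{Add}. Section~\ref{sec:back} schedules the retries. They ensure the following.

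\begin{invariant}\label{inv:recent}
Every backyard key was blocked during the current phase or the previous one.
\end{invariant}

This completes the construction. We check next that all its changes are local.

\begin{claim}\label{clm:local}
Every name is deep at the moment it is assigned. Moreover:
\begin{enumerate}
\item adding a fingerprint $f$ can change an existing name only if that name is a prefix of $f$;
\item removing $f$ can change only the sibling of $\name(f)$, and only if their parent is deep;
\item changing $n$ from $i$ to $i+1$ or back can change only a name that is node $i$ or one of its children.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), a name that is not a prefix of $f$ still satisfies its definition.

For (2), suppose that the name of $g$ changes. It must get shorter, so its parent $p$ is deep and is a prefix of $f$ and $g$ and of no other fingerprint. By Invariant~\ref{inv:free}, $f\ne p$. Thus $f$ passes through the other child of $p$, and that child is $\name(f)$.

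For (3), only node $i$ changes status. This matters to $g$ only if node $i$ is a prefix of $g$ and of no other fingerprint. In that case the name of $g$ is node $i$ when $n=i$. When $n=i+1$ it is a child of node $i$, unless $g$ is node $i$ itself, in which case the name stays the same.

Finally, a new fingerprint has length $m$ and is deep, and in all three cases a fingerprint that is renamed is deep after the change. Deep fingerprints have deep names.
\end{proof}

\paragraph{Space usage.}
We need two probabilistic facts: names are short, and few keys are blocked. For $x\in\K$, define
\[
e(x)=\max\Bigl\{0,\ \max_{y\in\K\setminus\{x\}}\lcp(h(x),h(y))-s\Bigr\}.
\]
By \eqref{eq:name}, the name of a frontyard key $x$ has length at most $s+1+e(x)$.

\begin{claim}\label{clm:short}
Let $a$ be a node with $2^{|a|}=\Theta(n/m)$, and let $Y$ be the set of keys whose hashes begin with $a$. Then $\sum_{x\in Y}(1+e(x))=O(m)$ w.h.p. Consequently $\sum_{x\in\K}(1+e(x))=O(n)$ w.h.p.
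\end{claim}

\begin{proof}
Let $p=2^{-|a|}$, so that $np=O(m)$, and note that $|a|\le s$. Let $r=C_1m$ for a large constant $C_1$. Then $\Pr[|Y|\ge r]\le\binom nr p^r\le2^{-r}$.

Fix a set $Z=\{z_1<z_2<\cdots\}$ of fewer than $r$ keys, and condition on $Z\subseteq Y$. The bits after $a$ in their hashes are independent and uniform. Define
\[
\gamma_i=\max\Bigl\{0,\ \max_{j<i}\lcp(h(z_i),h(z_j))-s\Bigr\}.
\]
Given the hashes of $z_1,\dots,z_{i-1}$, for each $q\ge1$ we have $\Pr[\gamma_i\ge q]\le r2^{|a|-s-q}=O(2^{-q})$. So the conditional expectation of $2^{\gamma_i/2}$ is $O(1)$, and $\E[2^{\sum_i\gamma_i/2}]\le2^{O(m)}$. By Markov's inequality,
\[
\Pr\Bigl[Z\subseteq Y\text{ and }\sum_i\gamma_i\ge C_2m\Bigr]\le p^{|Z|}\,2^{O(m)-C_2m/2}.
\]
Now take a union bound over $Z$, using $\sum_Zp^{|Z|}\le(1+p)^n=2^{O(m)}$. If the constant $C_2$ is large enough, then w.h.p.\ $|Y|<r$ and the choice $Z=Y$ has $\sum_i\gamma_i<C_2m$.

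To pass from $\gamma$ to $e$, fix $q\ge1$ and group the keys of $Y$ with $e(x)\ge q$ by the first $s+q$ bits of their hashes. Each group has at least two members, and every member but the first has $\gamma_i\ge q$. Summing over $q$ gives $\sum_{x\in Y}e(x)\le2\sum_i\gamma_i=O(m)$.

The last statement follows by summing over the $\Theta(n/m)$ nodes of length $|a|$.
\end{proof}

\begin{claim}\label{clm:blocked}
W.h.p., only $O(n/t+m)$ distinct keys have been blocked during the current phase and the previous one.
\end{claim}

\begin{proof}
Call this period the window. Let $n_*=\Theta(n)$ be the smallest value of $n$ in the window, and let $s_*=\lfloor\log n_*\rfloor\le s$. List the $r=O(n)$ keys that are present at some point of the window as $x_1,\dots,x_r$. Those present at its start come first, in the order of their latest insertions before it. This list does not depend on $h$.

We first show that, within the window, any fingerprint of $x_i$ has length at least
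\[
\lambda_i=\min\bigl\{m,\ L(\lfloor\log\min\{i,n_*\}\rfloor)\bigr\}.
\]
The fingerprint started with $m$ bits. New names are deep, so a trimming performed when the size was $n'$ cut it to no fewer than $L(\lfloor\log n'\rfloor)$ bits. If this happened inside the window, then $n'\ge n_*$. If it happened earlier, then $x_1,\dots,x_i$ were all present, so $n'\ge i$. This proves the bound.

The $\lambda_i$ are nondecreasing. Since $2^j$ indices $i$ have $\lfloor\log i\rfloor=j$,
\[
\mu:=\sum_{i=1}^r2^{-\lambda_i}\le\frac r{2^m}+\sum_{j<s_*}\frac1{(m+3-j)^2}+\frac{r}{2^{s_*}t^2}=O(1/t).
\]

Call $i$ \emph{late} if $\lcp(h(x_i),h(x_j))\ge\lambda_j$ for some $j<i$, and let $Z$ be the number of late indices. We claim that at most $2Z$ keys are blocked. Suppose that $x_i$ is blocked by the fingerprint of $x_j$, so that their hashes share $\lambda_j$ bits. If $i$ is not late, then $j>i$, and $j$ is late because $\lambda_j\ge\lambda_i$. Two indices $i<i'$ that are not late cannot be blocked by the same $x_j$, since $h(x_i)$ and $h(x_{i'})$ would share $\lambda_j\ge\lambda_i$ bits and $i'$ would be late. So the blocked indices that are not late map injectively to late ones.

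It remains to bound $Z$. Let $q=cm$, where $c$ is a large integer constant. Fix $q$ distinct indices $i_1,\dots,i_q$ and witnesses $j_\ell<i_\ell$. The at most $2q$ hashes involved are independent. Revealing them in order of index shows that all $q$ pairs have the required common prefixes with probability $\prod_\ell2^{-\lambda_{j_\ell}}$. Summing over the indices and witnesses gives $\E\binom Zq\le(r\mu)^q/q!$. If $Z\ge2r\mu+q$, then $\binom Zq\ge(2r\mu)^q/q!$, and by Markov's inequality this has probability at most $2^{-q}=U^{-c}$.
\end{proof}

Define the \defn{cost} of a table with $r$ entries, keys from a universe of size $M$, and $b$-bit values to be $r\log(M/r)+rb$. Section~\ref{sec:time} stores each table in nearly this many bits. For every $y>0$ we have $r\log(y/r)\le y$, and hence
\begin{equation}\label{eq:cost}
r\log(M/r)\le r\log(M/y)+y .
\end{equation}

\begin{lemma}\label{lem:space}
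W.h.p., the tables $D_j$ and the backyard table have total cost $nv+O(n\log t+m^2)$.
\end{lemma}

\begin{proof}
Each value is stored once, which accounts for $nv$. Let $r_j\le2^j$ be the number of names of length $j$. Applying \eqref{eq:cost} with $y=2^{s-|j-s|}$, and then Claim~\ref{clm:short}, gives
\[
\sum_jr_j\log(2^j/r_j)\le2\sum_{j>s}r_j(j-s)+3\cdot2^s\le2\sum_{x\in\K}(1+e(x))+3n=O(n).
\]
The rest of a fingerprint in $D_j$ takes $O(\log(m+3-j))$ bits. This is $O(\log t)$ per entry when $j\ge s$. The tables with $j<s$ contribute $O\bigl(\sum_{j<s}2^j\log(t+s-j)\bigr)=O(n\log t)$ in all.

By Invariant~\ref{inv:recent} and Claim~\ref{clm:blocked}, the backyard has $r=O(n/t+m)$ keys. By \eqref{eq:cost} with $y=n$, these keys cost at most $rt+n=O(n+m^2)$.
\end{proof}

\section{Achieving Constant Time}\label{sec:time}

Three tasks remain: storing the tables, finding the name that is a prefix of a given hash, and enumerating the keys to retry. Let $\delta=\min\{\eps,1\}/2$. For the first task we use the dictionary of Bender, Farach-Colton, Kuszmaul, Kuszmaul, and Liu.

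\begin{theorem}[\cite{BFK22}]\label{thm:dict}
For every constant $k\ge1$, there is a dynamically resized dictionary for keys from a universe of size $M$ and $b$-bit values with the following guarantee. Suppose that its current size $r$ satisfies $M=\omega(r)$, and that both $\log M+b$ and the word size are $\Theta(\log r)$. Then, with high probability in $r$, it uses $\log\binom Mr+rb+O(r\log^{(k)}r)$ bits, updates take $O(k)$ time, and queries take $O(1)$ time. Its answers are always correct.
\end{theorem}

\begin{corollary}\label{cor:dict}
A table with $M\le U$, $b=O(m)$, and any current size $r\ge0$ can be maintained so that, w.h.p., operations take $O(k)$ time and the space exceeds the cost by $O(r\log^{(k)}U+mU^\delta)$ bits.
\end{corollary}

\begin{proof}
Add $P=\lceil U^\delta\rceil$ permanent dummy entries, and enlarge the universe to size $M'=(M+P)2^{\lceil\log^{(k)}U\rceil}$. Theorem~\ref{thm:dict} now applies at all times, with high probability in $U$. The dummies take $O(Pm)$ bits. Since $r\le M$, we have $r\log(1+P/M)=O(P)$, and so $\log\binom{M'}r\le r\log(M/r)+O(r\log^{(k)}U+P)$.
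\end{proof}

All tables are created during setup. The calls made to them depend only on $h$ and the operation sequence, and are thus independent of their own random bits.

\subsection{Frontyard}

\paragraph{Buckets.}
Let $B=\lceil n/m\rceil$. The \defn{buckets} are the nodes numbered $B,\dots,2B-1$. Every hash lies below exactly one bucket, namely its shortest prefix with number at least $B$, which is one of two prefixes that we can test directly. When $B$ increases, node $B$ is split into its two children. When $B$ decreases, the reverse merge takes place. An update causes at most one split or merge.

Bucket $a$ stores the trie formed by all names that begin with $a$ or are a prefix of $a$, including their paths from the root. A name with number at least $B$ is therefore stored in one bucket. A name with a smaller number is copied into every bucket below it, and is the only name there.

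We encode this trie as a \defn{tour}. Traverse it depth first, visiting children in any order. Write an opening parenthesis labeled $b$ when descending an edge labeled $b$, and a closing parenthesis when ascending. For example, the names $00$ and $011$ give $(_0\,(_0\,)\,(_1\,(_1\,)\,)\,)$. The parentheses and the labels are kept as two aligned bit strings, in a memory block of their own. A resizable array \cite{BCD99} of $O(B)$ words points to these blocks.

\begin{claim}\label{clm:tour}
W.h.p., every tour has length $O(m)$. Hence the buckets use $O(Bm)=O(n)$ bits.
\end{claim}

\begin{proof}
A bucket $a$ has $2^{|a|}=\Theta(n/m)$. Its trie has at most $m+1$ nodes on the path to $a$, and at most $2^{s-|a|+1}=O(m)$ nodes below $a$ of length at most $s$. The name of a key $x$ contributes at most $1+e(x)$ longer nodes. Apply Claim~\ref{clm:short} to each bucket.
\end{proof}

\paragraph{Working with tours.}
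We need five operations.
\begin{itemize}
\item $\textsc{Search}(y)$ finds the longest prefix of $y$ in the trie. Scan the tour with a counter, initially $0$, that records the depth inside a subtree being skipped. While the counter is $0$, an opening parenthesis labeled with the next bit of $y$ matches that bit, any other opening parenthesis sets the counter to $1$, and a closing parenthesis ends the scan. While it is positive, opening parentheses increment it and closing ones decrement it. The scan also ends when $y$ or the tour runs out. The matched prefix is a name exactly when its opening parenthesis is followed by a closing one.

\item $\textsc{Attach}(u)$ adds the name $u$. Search for $u$, and let $z$ be its unmatched suffix. Directly after the last matched parenthesis (or at the start, if there is none), paste $|z|$ opening parentheses labeled by $z$, followed by $|z|$ closing ones.

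\item $\textsc{Prune}(u)$ removes all names that begin with $u$. If $u$ is in the trie, find its closing parenthesis using the counter, and cut out everything between its two parentheses. These now form the middle of a maximal run of $\alpha$ opening parentheses followed by $\beta$ closing ones. Cut out the innermost $\min\{\alpha,\beta\}$ pairs. This removes $u$ and the ancestors that led only to $u$.

\item \textsc{Split} of bucket $a$ makes two copies of its tour. It prunes $a1$ from the copy for $a0$, and $a0$ from the copy for $a1$.

\item \textsc{Merge} of $a0$ and $a1$ keeps one tour if the other is empty or equal to it. Otherwise, the names in the two tours begin with $a0$ and $a1$, respectively. Copy node $a1$ and its subtree from the second tour, and paste them after the opening parenthesis of $a$ in the first (at the start, if $a$ is the root).
\end{itemize}
Each operation consists of $O(1)$ cuts, pastes, and scans. Cuts and pastes are done by shifts and masks. A scan has $O(\log m)$ bits of state and consumes at most one bit of $y$ per parenthesis. So a lookup table indexed by the state, the next $\lfloor\delta m/4\rfloor$ labeled parentheses, and as many bits of $y$ performs $\lfloor\delta m/4\rfloor$ steps at once. Such a table has $O(U^\delta)$ bits. A similar table computes $\lcp$. Thus an operation on tours of length $\ell$ takes $O(1+\ell/m)$ time.

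\paragraph{Maintaining the names.}
A query, a deletion, or a call to \textsc{Add} first searches for $h(x)$ in its bucket. This finds the name that is a prefix of $h(x)$, if there is one, and a lookup in $D_j$ then gives its fingerprint and value.

One search also suffices to compute a name. Let $f$ be a deep fingerprint such that no stored name is a prefix of $f$. Then $\lcp(f,g)=\lcp(f,\name(g))$ for every other fingerprint $g$. A name outside the bucket $a$ of $f$ shares fewer than $|a|\le d(f)$ bits with $f$, so it does not affect \eqref{eq:name}. We can therefore evaluate \eqref{eq:name} from the result of $\textsc{Search}(f)$. With this we handle the three cases of Claim~\ref{clm:local}.
\begin{enumerate}
\item In $\textsc{Add}(x)$, suppose that the search finds the name of a fingerprint $g$. If $g$ is a prefix of $h(x)$, then $x$ is blocked. If not, the new names of $g$ and $h(x)$ are their prefixes of length $1+\lcp(g,h(x))$. If the search finds no name, we compute the name of $h(x)$ as above.
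\item When a fingerprint is removed, we prune its name from the bucket we searched and delete its table entry. If the parent of that name is deep and the sibling is a name, we prune the sibling and compute its name afresh.
\item When $n$ changes between $i$ and $i+1$, we first split or merge a bucket if $B$ has changed. Then, for each of the nodes $i$, $2i$, $2i+1$ that is a name, we prune it and compute its name afresh.
\end{enumerate}
To rename a fingerprint, we prune the old name, attach the new one, and move the trimmed entry between two tables. Every name that is created or recomputed has number at least $n-1\ge B$, so it concerns a single bucket.

Deleting a name with number less than $B$ may leave \emph{stale} copies in other buckets, and we remove these lazily. Before any use of a bucket $a$, including a split or merge, we run $\textsc{Search}(a)$. If it finds a name that is missing from its table, we empty the bucket. This test detects every stale copy. Indeed, while the copy survives it is a proper ancestor of a bucket, so its number is below $B\le n$, and by Claim~\ref{clm:local} it cannot be assigned as a name again. A stale tour has length at most $2m$, so Claim~\ref{clm:tour} is unaffected.

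\begin{claim}\label{clm:front}
W.h.p., a query, a call to \textsc{Add}, the removal of a key, and a change of $n$ each take $O(k)$ time.
\end{claim}

\begin{proof}
Each makes $O(1)$ table calls and $O(1)$ tour operations. We prune old names before attaching new ones. So at every point of an update, the stored names are among those of a subset of the old keys under the old $n$, or of a subset of the new keys under the new $n$. The bound of Claim~\ref{clm:tour} holds in both situations.
\end{proof}

\subsection{Backyard}\label{sec:back}

To schedule the retries, we list the keys blocked in each phase, and we empty this list during the next phase. Each listed key that is still in the backyard is retried when we reach it. By induction, all keys that are in the backyard at the start of a phase are on the previous phase's list, as required. An ordinary linked list would need $m$ bits per link, which is too many when $t$ is small, so we use shorter links.

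\begin{claim}\label{clm:back}
The lists can be maintained with $O(1)$ table calls and $O(1)$ retries per update, in tables of total cost $O(n+m^2)$ w.h.p.
\end{claim}

\begin{proof}
Consider a phase that starts with $n_0$ keys, and let $s_0=\lfloor\log n_0\rfloor$. Group the keys blocked in this phase by the first $s_0$ bits of the key itself, and chain each group into a singly linked list. A link consists of the last $m-s_0$ bits of a key and an end marker. One table maps each nonempty group to its first link, and another maps each listed key to the next link. Pushing or popping at the head of a chain takes $O(1)$ table calls. The second table also tells us whether a key is already listed, in which case we do not push it again. We prepare one such pair of tables for each value of $s_0$ and each parity of the phase number.

To empty the list, visit the $2^{s_0}\le n_0$ groups in order and pop their keys. At most $3n_0/2$ keys were present during the phase, and the next phase has at least $\lfloor n_0/4\rfloor$ updates. So a constant number of steps per update suffices.

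At any time, at most four of these tables are nonempty. By Claim~\ref{clm:blocked}, each has $r=O(n/t+m)$ entries w.h.p. Links have $O(t)$ bits, since $s_0=s\pm O(1)$. By \eqref{eq:cost} with $y=n$, the cost is $O(rt+n)=O(n+m^2)$.
\end{proof}

\paragraph{Concluding Theorem~\ref{thm:main}.}
Correctness was shown in Section~\ref{sec:trie}. By Claims~\ref{clm:front} and~\ref{clm:back}, every operation takes $O(k)$ time w.h.p.

There are $O(m)$ tables, with $O(n)$ entries in total. Lemma~\ref{lem:space} and Claim~\ref{clm:back} bound their cost, and Corollary~\ref{cor:dict} bounds their overhead. Adding the buckets (Claim~\ref{clm:tour}), the lookup tables, and the hash function, the space is w.h.p.
\[
nv+O\bigl(n\log t+n\log^{(k)}U+m^2U^\delta\bigr)
\]
bits. The dummy keys account for $O(m^2)$ of this, so we may return to the original $n$ and $U$, for which $\log t=O(1+\log\log(U/n))$. If $n\ge U^\delta$, then $\log^{(k)}U=O(\log^{(k)}n)$, and otherwise $n\log^{(k)}U\le mU^\delta$. Finally, the term $O(m^2U^\delta)$ is at most $U^\eps$ for large $U$. This proves the theorem.\qed

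\begin{thebibliography}{DMPP06}

\bibitem[BCD$^+$99]{BCD99}
A.~Brodnik, S.~Carlsson, E.~D. Demaine, J.~I. Munro, and R.~Sedgewick.
Resizable arrays in optimal time and space. In \emph{WADS}, 1999.

\bibitem[BE22]{BE22}
I.~O. Bercea and G.~Even.
An extendable data structure for incremental stable perfect hashing. In \emph{STOC}, 2022.

\bibitem[BFG$^+$18]{BFG18}
M.~A. Bender, M.~Farach-Colton, M.~Goswami, R.~Johnson, S.~McCauley, and S.~Singh.
Bloom filters, adaptivity, and the dictionary problem. In \emph{FOCS}, 2018.

\bibitem[BFK$^+$22]{BFK22}
M.~A. Bender, M.~Farach-Colton, J.~Kuszmaul, W.~Kuszmaul, and M.~Liu.
On the optimal time/space tradeoff for hash tables. In \emph{STOC}, 2022. arXiv:2111.00602.

\bibitem[BHK$^+$26]{BHK26}
G.~E. Blelloch, Y.~Hu, W.~Kuszmaul, J.~Liang, and R.~Zhou.
Optimal time-space tradeoff for dynamic difference-encoded dictionaries. arXiv:2608.06077, 2026.

\bibitem[DBP24]{DBP24}
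N.~Dayan, I.~O. Bercea, and R.~Pagh.
Aleph filter: To infinity in constant time. arXiv:2404.04703, 2024.

\bibitem[DMPP06]{DMPP06}
E.~D. Demaine, F.~Meyer auf der Heide, R.~Pagh, and M.~P\u{a}tra\c{s}cu.
De dictionariis dynamicis pauco spatio utentibus. In \emph{LATIN}, 2006.

\bibitem[DP08]{DP08}
M.~Dietzfelbinger and R.~Pagh.
Succinct data structures for retrieval and approximate membership. In \emph{ICALP}, 2008.

\bibitem[FNPS79]{FNPS79}
R.~Fagin, J.~Nievergelt, N.~Pippenger, and H.~R. Strong.
Extendible hashing: A fast access method for dynamic files. \emph{ACM Transactions on Database Systems}, 4(3), 1979.

\bibitem[KPX$^+$26]{KPX26}
W.~Kuszmaul, A.~Putterman, T.~Xu, H.~Zhou, and R.~Zhou.
Resizable retrieval. arXiv preprint, June 2026.

\bibitem[Lit80]{Lit80}
W.~Litwin.
Linear hashing: A new tool for file and table addressing. In \emph{VLDB}, 1980.

\bibitem[LYY20]{LYY20}
M.~Liu, Y.~Yin, and H.~Yu.
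Succinct filters for sets of unknown sizes. In \emph{ICALP}, 2020.

\bibitem[Por09]{Por09}
E.~Porat.
An optimal Bloom filter replacement based on matrix solving. In \emph{CSR}, 2009.

\bibitem[PSW13]{PSW13}
R.~Pagh, G.~Segev, and U.~Wieder.
How to approximate a set without knowing its size in advance. In \emph{FOCS}, 2013.

\bibitem[Sie04]{Sie04}
A.~Siegel.
On universal classes of extremely random constant-time hash functions. \emph{SIAM Journal on Computing}, 33(3), 2004.

\bibitem[Tho13]{Tho13}
M.~Thorup.
Simple tabulation, fast expanders, double tabulation, and high independence. In \emph{FOCS}, 2013. arXiv:1311.3121.

\end{thebibliography}

\appendix
\section{The Hash Function}\label{sec:hash}

Claims~\ref{clm:short} and~\ref{clm:blocked} examine only $O(m)$ hash values at a time, so $m^2$-wise independence is enough. We obtain it from Thorup's version of Siegel's construction \cite{Sie04}.

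\begin{theorem}[{\cite[Corollary 3]{Tho13}}]
For every constant $c$, there is a random function $[U]\to\{0,1\}^m$, stored in $o(U^{1/c})$ words and evaluated in $O(c)$ time, whose random bits are drawn in two stages. With probability $1-o(U^{-1/c})$ over the first stage, the function is $U^{\Omega(1/c^2)}$-wise independent over the second.
\end{theorem}

Take $c>1/\delta$, and let $h$ be the exclusive-or of a sufficiently large constant number of independent copies. It occupies $O(U^\delta)$ bits and is evaluated in constant time. W.h.p., the first stage succeeds for at least one copy. Conditioned on such an outcome of the first stages, that copy is $m^2$-wise independent and is independent of the other copies, so $h$ is $m^2$-wise independent as well.

\end{document}
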